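\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\def\leq{\leqslant}\def\geq{\geqslant}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\O{\mathcal O}\def\m{\mathfrak m}\def\M{\mathfrak M}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cZ{\mathcal Z}\def\cK{\mathcal K}
\def\et{\mathrm{et}}\def\mult{\mathrm{m}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title{The number of finite flat commutative group schemes\\ over a $p$-adic ring of integers}
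\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq5$ and let $K/\Q_p$ have degree $d$ and ramification index $e$. We give an asymptotic formula for the mass of the finite flat commutative group schemes of order $p^n$ over $\O_K$, as $n\to\infty$. For $d\geq17$ we also give one for the number of their isomorphism classes. This number has order $p^{dn^2/4}$ if $p-1\nmid e$, and almost all the group schemes are then killed by $p$. It has order $p^{dn^2/4+n/2}$ if $p-1\mid e$, and almost all of them then have exponent $p^2$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous d\'enombrons asymptotiquement les sch\'emas en groupes commutatifs finis et plats d'ordre $p^n$ sur l'anneau des entiers d'un corps $p$-adique. La r\'eponse change de nature lorsque $p-1$ divise l'indice de ramification.
\end{abstract}

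\setcounter{tocdepth}{2}
\tableofcontents

\bigskip\noindent\hrulefill\bigskip

Let $K$ be a finite extension of $\Q_p$, of degree $d$ and ramification index $e$. By the classification of Tate and Oort \cite{TO}, there are exactly $(p-1)(e+1)$ finite flat group schemes of order $p$ over $\O_K$. Raynaud \cite{Ray} extended their list to vector space schemes of dimension one over a finite field. Beyond this, lists give way to equivalences of categories, due to Fontaine \cite{Fon} and Conrad \cite{Con} for small $e$, and to Breuil \cite{Bre} and Kisin \cite{Kis06} for arbitrary $e$. These equivalences leave open how many commutative group schemes of order $p^n$ there are, and what most of them look like.

The closest quantitative results known to us concern groups killed by $p$. The description of their moduli by Pappas and Rapoport \cite{PR} yields their weighted number (Lemma~\ref{lem:mass} below), and Imai \cite{Imai} studied the number of models of a given Galois representation of dimension two. Over a finite field, Cais, Ellenberg and Zureick-Brown \cite{CEZB} studied the statistics of $p$-divisible groups of large height. We know of no earlier asymptotic count of all commutative group schemes of order $p^n$ over $\O_K$. The purpose of this article is to give one.

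\medskip

From now on, a \emph{group} is a finite flat commutative group scheme over $\O_K$ whose order is a power $p^n$, and $n$ is its \emph{height}. We write $\cN_K(n)$ for the number of isomorphism classes of groups of height $n$, and
$$\cM_K(n)=\sum_G\frac1{|\Aut G|}$$
for their mass, the sum being over the same classes. Let $k$ be the residue field of $K$, and put $q=|k|$ and $\tau=1/q$, so that $q^e=p^d$. With the notation $(x)_m=(1-x)\cdots(1-x^m)$, define
$$\theta_n=\frac1{(\tau)_\infty}\sum_{\substack{N_1\geq\dots\geq N_e\\ N_i\in\frac n2+\Z}}
\frac{\tau^{N_1^2+\dots+N_e^2}}{(\tau)_{N_1-N_2}\cdots(\tau)_{N_{e-1}-N_e}}.$$
This positive number depends on $n$ only through its parity.

\begin{introtheo}\label{th:mass}
Suppose $p\geq5$. As $n\to\infty$,
$$\cM_K(n)\sim\begin{cases}\theta_n\,p^{dn^2/4}&\text{if }p-1\nmid e,\\[2pt]
\frac n2\,\theta_n\,p^{dn^2/4}&\text{if }p-1\mid e.\end{cases}$$
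\end{introtheo}

No bound on $e$ is assumed. In particular, the theorem covers the fields over which a Galois module has many models and the category of groups is not abelian. For the unweighted count, the gap between the two cases is exponential.

\begin{introtheo}\label{th:number}
Suppose $p\geq5$ and $d\geq17$. As $n\to\infty$,
$$\cN_K(n)\sim\begin{cases}(p-1)\,\theta_n\,p^{dn^2/4}&\text{if }p-1\nmid e,\\[2pt]
(p-1)\,\theta'_n\,p^{dn^2/4+n/2}&\text{if }p-1\mid e,\end{cases}$$
where $\theta'_n>0$ is given by \eqref{eq:thetaprime} and depends on $n$ only through its parity.
\end{introtheo}

When $p-1\nmid e$, the proofs give more. If $s_n$ is the number of $\O_K$-submodules of $(\O_K/p)^n$, then $\cM_K(n)$ and $\cN_K(n)/(p-1)$ are equal to $s_n$ up to an exponentially small relative error. The dichotomy reflects a change in the structure of a typical group.

\begin{introtheo}\label{th:typical}
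Suppose $p\geq5$. Measure proportions of groups of height $n$ by mass or, if $d\geq17$, by number, and let $n\to\infty$.
\begin{enumerate}
\item If $p-1\nmid e$, the proportion of groups killed by $p$ tends to $1$.
\item If $p-1\mid e$, this proportion tends to $0$, and the proportion of groups killed by $p^2$ tends to $1$. With respect to mass, $\frac1n\log_p|pG(\bar K)|$ becomes uniformly distributed in $[0,\frac12]$.
\end{enumerate}
\end{introtheo}

These results have two limitations. We do not treat the primes $2$ and $3$. For each $p\geq5$, the unweighted count also omits the finitely many fields of degree at most $16$, including $\Q_p$; for these we determine only the mass.

\paragraph{Outline of the method and plan of the article}
We stratify the groups by their underlying module of points and by the elementary divisors of Frobenius on the steps of a characteristic filtration. In \S\ref{sec:torsion} we count groups killed by $p$, their models and their extensions. The main tool is that Frobenius multiplies distances between lattices by $p$. In \S\ref{sec:method} we deduce a bound for each stratum whose exponent is piecewise linear in the elementary divisors, and we optimize it. Only the groups on which $p$ acts through a map from the \'etale part to the multiplicative part survive. We count these in \S\ref{sec:count} and prove the theorems. To remove the weights we add a nilpotent endomorphism, a device familiar from the counting of quiver representations \cite{Hua}. The remaining cases are discussed in \S\ref{sec:persp}.

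\numberwithin{equation}{section}

\section{Estimates for groups killed by $p$}\label{sec:torsion}

Throughout, $p\geq5$, $\Gamma=\mathrm{Gal}(\bar K/K)$, and implied constants depend only on $K$. The \emph{mass} of a groupoid is the sum of $1/|\Aut x|$ over its isomorphism classes. A \emph{model} of a finite $\Gamma$-module $V$ is a group $G$ with an identification $G(\bar K)=V$, taken up to isomorphism. By schematic closure, a model of $V$ induces a model of each subquotient. If $V$ has a model, it has a maximal and a minimal one, and automorphisms of $V$ extend to both \cite[\S\S2.1--2.2]{Ray}.

\subsection{Kisin modules and their types}

Let $\varphi$ be the $p$-th power map of $k((u))$. If $\M$ is a $k[[u]]$-lattice in an \'etale $\varphi$-module over $k((u))$, let $\varphi^*\M$ be the lattice generated by $\varphi(\M)$. We call $\M$ a \emph{Kisin module} if $u^e\M\subset\varphi^*\M\subset\M$. Its \emph{type} is the multiset $\alpha$ of integers in $[0,e]$ such that $\M/\varphi^*\M\simeq\bigoplus_{i=1}^rk[[u]]/u^{\alpha_i}$, where $r$ is the rank.

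We use the following form of the classification \cite[\S1.1]{Kis09}. There is an equivalence of exact categories $G\mapsto\M$ from groups killed by $p$ to Kisin modules, which takes height to rank. The group $G$ is multiplicative if and only if all $\alpha_i$ are $0$, and \'etale if and only if all $\alpha_i$ are $e$. Let $\Gamma_\infty\subset\Gamma$ fix a compatible system of $p$-power roots of a uniformizer. Under Fontaine's equivalence between $\F_p$-representations of $\Gamma_\infty$ and \'etale $\varphi$-modules, $G(\bar K)(-1)$ corresponds functorially to $\M[1/u]$. Distinct models of an $\F_p[\Gamma]$-module therefore give distinct lattices in one $\varphi$-module.

We write $[\Lambda:\Lambda']=\dim_k\Lambda/\Lambda'$ and
$$|\alpha|=\sum_i\alpha_i,\qquad\|\alpha\|=\sum_{i<j}|\alpha_i-\alpha_j|.$$
If $m_a$ is the multiplicity of $a$ in $\alpha$, the number of lattices in relative position $\alpha$ to a given one is \cite[V.2]{Mac}
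\begin{equation}\label{eq:sphere}
g_\alpha=q^{\|\alpha\|}\,\frac{(\tau)_r}{\prod_a(\tau)_{m_a}}.
\end{equation}
This is $O(q^{\|\alpha\|})$ when all the entries lie in $[-e,e]$. For $a,b\in[0,e]$ we put
$$\chi(a,b)=\min(e-a,b),\qquad P(a,b)=\max\big(\chi(a,b),\chi(b,a)\big).$$
Note that $P(a,b)\geq|a-b|$. For two types we put $\chi(\alpha,\beta)=\sum_{i,j}\chi(\alpha_i,\beta_j)$, and we define $P(\alpha,\beta)$ in the same way.

\subsection{A mass formula}

The argument for the first lemma is that of Pappas and Rapoport \cite[\S2]{PR}.

\begin{lemma}\label{lem:mass}
\begin{enumerate}
\item The groups killed by $p$ of type $\alpha$ have mass $g_\alpha$. Those of height $n$ have mass $s_n$, and $s_n\sim\theta_np^{dn^2/4}$.
\item Let $F$ be a field with $p^\ell$ elements, where $\ell\mid r$. The $F$-vector space schemes of height $r$ with $|\alpha|=\delta$ have mass at most $(r+1)^{O(1)}q^{\delta(er-\delta)/(e\ell)}$. Their mass is $1$ if $\delta\in\{0,er\}$.
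\end{enumerate}
\end{lemma}

\begin{proof}
The Kisin module of an $F$-vector space scheme is free of rank $m=r/\ell$ over $(k\otimes F)[[u]]$, because $\varphi$ permutes the factors of $k\otimes F$ transitively. So we count matrices $A$, with $A$ and $u^eA^{-1}$ integral, modulo the action $A\mapsto g^{-1}A\varphi(g)$ of $\cK=\GL_m((k\otimes F)[[u]])$.

Let $\cK'$ be the congruence subgroup of level $u^{e}$. For $h\in\cK'$, the map $g\mapsto A\varphi(g)A^{-1}h^{-1}$ is a contraction of $\cK'$. Hence $\cK'$ acts freely, and its orbits are the cosets $\cK'A$. A union $\Omega$ of double cosets of $\cK$ therefore has mass
$$|\cK'\backslash\Omega|\,/\,|\cK/\cK'|=|\cK\backslash\Omega|.$$
This is the number of lattices with the prescribed elementary divisors. Since $\O_K/p\simeq k[u]/u^e$, the exact statements follow.

Put $c_j=|\{i:\alpha_i\geq j\}|$. In rank $n$ we have $\|\alpha\|=\sum_{j=1}^ec_j(n-c_j)$. Substituting $N_j=c_j-\frac n2$ in \eqref{eq:sphere} gives the asymptotic formula, by dominated convergence.

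In rank $m$, the same expression gives $\|\alpha\|\leq|\alpha|(em-|\alpha|)/e$ by concavity. Apply this and \eqref{eq:sphere} over each factor of $k\otimes F$. There are at most $[k:\F_p]$ factors, so there are $(r+1)^{O(1)}$ systems of elementary divisors. By concavity again, each contributes $O(q^x)$ lattices, where $x=\ell\cdot\frac\delta\ell(em-\frac\delta\ell)/e$. This is the stated bound.
\end{proof}

\subsection{Counting models}

\begin{lemma}\label{lem:models}
Let $V$ be an $\F_p[\Gamma]$-module of dimension $r$.
\begin{enumerate}
\item It has at most $(r+1)^{O(1)}q^{\|\alpha\|/2}$ models of type $\alpha$, and at most one if $\alpha$ is constant.
\item If it has models of types $\alpha$ and $\beta$, and $p-1\nmid e$, then $|\beta|-|\alpha|\leq(e-1)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M,\M'$ be the lattices of two models, of types $\alpha,\beta$, and let $\nu$ be the position of $\M'$ relative to $\M$. If $u^j\M\subset\M'$ with $j$ minimal, then $u^{e+j}\varphi^*\M\subset u^e\M'\subset\varphi^*\M'$, so $pj\leq e+j$. By symmetry, $|\nu_i|\leq\lfloor e/(p-1)\rfloor$ for all $i$. Taking determinants gives $|\beta|-|\alpha|=(p-1)\sum\nu_i$. This proves (2).

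The quantity $\|\nu\|=[\End\M:\End\M\cap\End\M']$, where the endomorphisms are merely $k[[u]]$-linear, is symmetric in the two lattices. It satisfies the triangle inequality, and $\varphi^*$ multiplies it by $p$. If $\beta=\alpha$, we get $p\|\nu\|\leq\|\nu\|+2\|\alpha\|$, so $\|\nu\|\leq\|\alpha\|/2$. Now fix $\M$ and sum \eqref{eq:sphere} over the $(r+1)^{O(1)}$ possible $\nu$. If $\alpha$ is constant, then $\nu$ is constant with sum zero, and $\M'=\M$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $I$ be a vector space over a finite field $F\supset\F_p$, with $\dim_{\F_p}I=r$. Consider the pairs formed by a homomorphism $\Gamma\to\GL_F(I)$ and a model of $I$ of type $\alpha$, not necessarily stable under $F$. Their number, divided by $|\GL_F(I)|$, is at most
$$(r+1)^{O(1)}q^{P(\alpha,\alpha)/2}.$$
It is $O(q^{\|\alpha\|})$ if $F=\F_p$, and at most $1$ if all $\alpha_i$ are $0$ or all are $e$.
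\end{lemma}

\begin{proof}
If $F=\F_p$, this is Lemma~\ref{lem:mass}(1). A model of constant type is unique, hence stable under $F$, so the last assertion follows from Lemma~\ref{lem:mass}(2).

Suppose $F\neq\F_p$ and put $\delta=|\alpha|$. The maximal and minimal models are stable under $F$, and $\delta$ lies between the sums of their types. One of these two sums, say $\delta'$, satisfies $\delta'(er-\delta')\leq\delta(er-\delta)$. Lemmas~\ref{lem:mass}(2) and~\ref{lem:models}(1) then give the bound with exponent
$$\frac{\delta(er-\delta)}{2e}+\frac{\|\alpha\|}2
=\frac12\sum_{i,j}\frac{\max(\alpha_i,\alpha_j)\,\big(e-\min(\alpha_i,\alpha_j)\big)}e\leq\frac{P(\alpha,\alpha)}2.\qedhere$$
\end{proof}

\subsection{Counting extensions}

Let $G'$ and $G$ be groups killed by $p$, of types $\alpha$ and $\beta$, with modules of points $V'$ and $V$. Let $L\subset\Hom_{\F_p}(V,V')$ be a $\Gamma$-submodule. We denote by $\cZ_L$ the set of pairs formed by a cocycle in $Z^1(\Gamma,L)$ and a model, inducing $G'$ and $G$, of the extension $V'\oplus V$ which the cocycle defines.

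\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item The extensions of $G$ by $G'$ which are killed by $p$ have mass $q^{\chi(\alpha,\beta)}$.
\item We have $|\cZ_L|\leq|L|\,q^{(3\chi(\alpha,\beta)+P(\alpha,\beta))/4}$ and $|\cZ_0|\leq q^{P(\alpha,\beta)/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B$ be the Frobenius matrices of the Kisin modules $\M',\M$ of $G',G$. Put $H=\Hom_{k[[u]]}(\M,\M')$, and equip $\mathcal D=H[1/u]$ with $\Phi(a)=A\varphi(a)B^{-1}$. An extension has Frobenius matrix $\left(\begin{smallmatrix}A&xB\\0&B\end{smallmatrix}\right)$, where $x$ belongs to
\begin{equation}\label{eq:Hplus}
H^+=HB^{-1}\cap u^{-e}AH.
\end{equation}
Isomorphisms of extensions are given by the elements $h\in H$, acting by $x\mapsto x+(\Phi-1)h$.

Put $A$ and $B$ in Smith form. The $(i,j)$ entries of $H$, $\Phi^*H$ and $H^+$ then have minimal valuations $0$, $\alpha_i-\beta_j$ and $-\chi(\alpha_i,\beta_j)$. Hence $H^+\supset H+\Phi^*H$ and
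\begin{equation}\label{eq:indices}
[H^+:H]=\chi(\alpha,\beta),\qquad[H^+:H\cap\Phi^*H]=P(\alpha,\beta).
\end{equation}
The map $\Phi-1$ is bijective on $u^NH$ for large $N$. So for $\Phi-1:H\to H^+$, the order of the cokernel divided by that of the kernel is $q^{[H^+:H]}$. This proves (1).

Let $\mathcal D_L\subset\mathcal D$ correspond to $L$. A subscript $L$ will denote intersection with $\mathcal D_L$, and a bar will denote the image in $\mathcal D/\mathcal D_L$. The ratio $|\cZ_L|/|L|$ is the mass of the extensions equipped with a $\Gamma$-stable $L$-orbit of linear splittings of their points. Requiring only stability under $\Gamma_\infty$, we bound it by the mass of
$$\{(x,\bar a)\in H^+\times\bar{\mathcal D}\ :\ \bar x=(\Phi-1)\bar a\}\quad\text{modulo }H.$$
The class of $\bar a$ lies in $\mathcal A=\{\bar a\in\bar{\mathcal D}/\bar H:(\Phi-1)\bar a\in\bar H^+\}$. As in (1), each class contributes the mass $q^{i}$, where $i=[H_L^+:H_L]\leq\chi(\alpha,\beta)$.

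Put $j=[\bar H^+:\Phi^*\bar H]$. Let $\Lambda$ be a lattice generated by $\bar H$ and finitely many elements of $\mathcal A$. Then $\Phi^*\Lambda\subset\Lambda+\bar H^+$, so
$$p\,[\Lambda:\bar H]=[\Phi^*\Lambda:\Phi^*\bar H]\leq[\Lambda:\bar H]+j.$$
Thus $|\mathcal A|\leq q^{j/(p-1)}\leq q^{j/4}$, and $|\cZ_L|\leq|L|q^{i+j/4}$. Finally $i+j\leq P(\alpha,\beta)$ by \eqref{eq:indices}, and $i=0$ if $L=0$. This proves (2).
\end{proof}

\section{Setting up the method}\label{sec:method}

Let $R$ be $\Z_p$ or $\Z_p[[X]]$, with maximal ideal $\m$. An \emph{$R$-group} is a group in the first case, and a group with a nilpotent endomorphism $X$ in the second. We bound the mass of the $R$-groups whose points form a given $R$-module $M$ of order $p^n$.

\subsection{The four zones and the defect}

Let $M[\m]$ be the socle of $M$, and consider the filtration
\begin{equation}\label{eq:zones}
0\ \subset\ \m M\cap M[\m]\ \subset\ \m M\ \subset\ \m M+M[\m]\ \subset\ M.
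\end{equation}
We call its successive quotients, from the bottom to the top, the \emph{zones} $S,C,Z,T$, and we denote their lengths by $s,c,z,t$. Put $E=\End_R(M)$, and refine \eqref{eq:zones} to a composition series $0=M_0\subset\dots\subset M_h=M$ of $E$-modules. Each $I_j=M_j/M_{j-1}$ is killed by $\m$. The endomorphisms which factor as $M\to M/\m M\to M[\m]$ induce all of $\End_{\F_p}(Z)$. So if $Z\neq0$, it is a single step of the series.

A Galois action $\rho:\Gamma\to E^\times$ and a model of $M$ induce a model of each $I_j$. Let $\alpha^{(j)}$ be its type. Together these types consist of $n$ \emph{entries} $a_1,\dots,a_n\in[0,e]$, each attached to a zone.

\begin{defn}
The \emph{defect} is the integer
$$D=\sum_{x\text{ in }S}a_x+\sum_{x\text{ in }T}(e-a_x)+ec.$$
\end{defn}

Let $G^\mult\subset G^0\subset G$ be the multiplicative and connected parts of $G$, and let $G^\et=G/G^0$. The defect vanishes if and only if $\m^2M=0$, the model of $\m M$ is multiplicative and the model of $M/M[\m]$ is \'etale. Equivalently,
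\begin{equation}\label{eq:defectzero}
\text{every element of $\m$ acts through }G\to G^\et\to G^\mult\to G.
\end{equation}

\subsection{A bound for each stratum}

For two indices $x,y\in\{1,\dots,n\}$, possibly equal, we define $v(x,y)=v(y,x)$ by
$$v(x,y)=\begin{cases}
\frac58P(a_x,a_y)&\text{if one of them is in }C,\\
\frac34P(a_x,a_y)&\text{if both are in $S$ or both are in }T,\\
|a_x-a_y|&\text{if both are in }Z,\\
\frac34\chi(a_x,a_y)+\frac14P(a_x,a_y)&\text{otherwise, with $x$ in the lower zone.}
\end{cases}$$
We put $Q=\frac12\sum_{x,y}v(x,y)$.

\begin{prop}\label{prop:stratum}
The $R$-groups with underlying module $M$ and given types $\alpha^{(j)}$ have mass at most $(n+1)^{O(D+1)}q^Q$.
\end{prop}

\begin{proof}
The mass is at most the number of pairs formed by $\rho:\Gamma\to E^\times$ and a model with the given types, divided by $|E^\times|$. We build these pairs on the subquotients $M_{[i,j]}=M_j/M_{i-1}$, one interval $[i,j]$ at a time. We use two orders on the intervals:
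\begin{itemize}
\item the \emph{downward} order, by decreasing $i$ and then increasing $j$;
\item the \emph{upward} order, by increasing $j$ and then decreasing $i$.
\end{itemize}
In both, an interval comes after its subintervals.

Fix one order. Let $\mathfrak a\subset E$ be the annihilator of all the subquotients before $M_{[i,j]}$, and let $\mathfrak a'\subset\mathfrak a$ be the ideal which also kills $M_{[i,j]}$. Let $L$ be the kernel of $(E/\mathfrak a')^\times\to(E/\mathfrak a)^\times$. The product of the orders $|L|$ over all intervals is $|E^\times|$. Suppose that $\rho\bmod\mathfrak a$ and the models of the earlier subquotients have been chosen. We bound the number of choices of $\rho\bmod\mathfrak a'$ and of a compatible model of $M_{[i,j]}$, divided by $|L|$.

\smallskip
\emph{The case $i=j$.} The image of $E$ in $\End(I_j)$ is a simple ring $\End_F(I_j)$. So either $\mathfrak a'=\mathfrak a$ and $L$ is trivial, or $E/\mathfrak a'=E/\mathfrak a\times\End_F(I_j)$ and $L=\GL_F(I_j)$. Lemma~\ref{lem:models} applies in the first case and Lemma~\ref{lem:pairs} in the second. Write $P=P(\alpha^{(j)},\alpha^{(j)})$. Up to a factor $(n+1)^{O(1)}$, the ratio is at most $q^{P/2}$. It is at most $q^{P/4}$ if $L$ is trivial, and at most $q^{\|\alpha^{(j)}\|}$ if $I_j=Z$. The extra factor is needed only for $Z$ and for the steps which contribute to $D$, hence at most $D+1$ times.

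\smallskip
\emph{The case $i<j$.} The ideal $\mathfrak a$ kills $M_{[i,j-1]}$ and $M_{[i+1,j]}$. So $L\simeq\mathfrak a/\mathfrak a'$ is a $\Gamma$-submodule of $\Hom(I_j,I_i)$. We compare two choices $(\rho_1,G_1)$ and $(\rho_2,G_2)$ by a Baer difference, as for Grothendieck's \emph{extensions panach\'ees} \cite[IX, 9.3]{SGA}. Let $G_-$ and $G_+$ be the given models of $M_{[i,j-1]}$ and $M_{[i+1,j]}$, and put
$$G_{12}=(G_1\times_{G_+}G_2)/G_-,$$
with $G_-$ embedded diagonally. This is an extension of the model of $I_j$ by that of $I_i$. The map $(x,y)\mapsto(y-x,\bar x)$ identifies its points with $I_i\oplus I_j$, and its cocycle is $\rho_2\rho_1^{-1}-1\in Z^1(\Gamma,L)$. Baer sum with $(\rho_1,G_1)$ recovers $(\rho_2,G_2)$. So, once one choice is fixed, all the choices inject into $\cZ_L$.

Write $\chi$ and $P$ for the values of these functions at $(\alpha^{(i)},\alpha^{(j)})$. By Lemma~\ref{lem:ext}, the ratio is at most $q^{(3\chi+P)/4}\leq q^P$, and at most $q^{P/4}$ if $L$ is trivial.

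\smallskip
\emph{Vanishing of $L$.} Let $i\leq j$. In the downward order we have $\mathfrak aM\subset M_i$. If $I_j$ is in $S$ or $C$, then $M_j\subset\m M$. Hence $\mathfrak aM_j\subset\m M_i\subset M_{i-1}$, and $L$ is trivial. In the upward order we have $\mathfrak aM_{j-1}=0$, so $\mathfrak aM_j\subset M[\m]\cap M_i$. If $I_i$ is in $C$ or $T$, this lies in $M_{i-1}$, and $L$ is again trivial.

Now take the geometric mean of the two bounds. If $I_i$ and $I_j$ are both in $S$, or both in $T$, or if one is in $C$, then $L$ is trivial in at least one order. The mean exponent is then at most $\frac58P$ for $i<j$, and at most $\frac38P$ for $i=j$. For $i=j$ in $C$, the group $L$ is trivial in both orders and the exponent is at most $\frac14P$. In every case the mean exponent is at most the corresponding part of $Q$.
\end{proof}

\subsection{The optimization}

For $\xi\in(0,e/2)$, round a real number $a\in[0,e]$ to $0$ if $a<\xi$, to $e$ if $a>e-\xi$, and to $e/2$ otherwise. Rounding is nondecreasing and commutes with $a\mapsto e-a$, and the average over $\xi$ of the rounded values is $a$. Hence $\chi(a,b)$, $P(a,b)$, $|a-b|$, $Q$ and $D$ are the averages of their values on rounded entries. A linear inequality between them need only be checked for entries in $\{0,\frac e2,e\}$.

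Suppose that these three values occur $n_0,n_1,n_2$ times. Then
\begin{equation}\label{eq:total}
\frac12\sum_{x,y}P(a_x,a_y)=e\Big(n_0n_2+\frac{n_1(n_0+n_2)}2+\frac{n_1^2}4\Big)=\frac e4\big(n^2-(n_0-n_2)^2\big).
\end{equation}
In particular, for arbitrary real entries in $[0,e]$,
\begin{equation}\label{eq:quarter}
\frac12\sum_{x,y}P(a_x,a_y)\leq\frac{en^2}4.
\end{equation}

\begin{prop}\label{prop:opt}
We have $\displaystyle\frac{en^2}4-Q\geq\max\Big(\frac{nD}{70},\ \frac{3e}{32}(2nc-c^2)\Big)$.
\end{prop}

\begin{proof}
We always have $v\leq P$, and $v=\frac58P$ on the pairs which meet $C$. Apply \eqref{eq:quarter} to all the entries, and then to those outside $C$. This gives $Q\leq\frac58\cdot\frac{en^2}4+\frac38\cdot\frac{e(n-c)^2}4$, which is the second bound.

For the first bound we may assume that the entries lie in $\{0,\frac e2,e\}$. Call an entry \emph{bad} if it is in $C$, or is in $S$ and differs from $0$, or is in $T$ and differs from $e$. If $b$ entries are bad, then $D\leq eb$. We have $P-v\geq e/8$ on each of the following pairs:
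\begin{itemize}
\item two entries equal to $e/2$ in the same zone;
\item a bad entry of $S$ and any entry equal to $0$;
\item a bad entry of $T$ and any entry equal to $e$;
\item an entry of $C$ and any entry with a different value.
\end{itemize}
The second and third cases use $\chi(a,0)=\chi(e,a)=0$.

Since there are four zones, the pairs of the first kind contribute at least $en_1^2/64$ to $\frac12\sum(P-v)$. Each bad entry belongs to at least $\min(n_0,n_2)$ unordered pairs of the other kinds, and each such pair is counted at most twice. Put $w=n_1+|n_0-n_2|=n-2\min(n_0,n_2)$. By \eqref{eq:total} and the Cauchy--Schwarz inequality,
$$\frac{n^2}4-\frac Qe\geq\frac{(n_0-n_2)^2}4+\frac{n_1^2}{64}+\frac{b(n-w)}{32}
\geq\frac{w^2}{68}+\frac{b(n-w)}{32}\geq\frac{bn}{32}-\frac{17b^2}{1024}\geq\frac{bn}{70}.\qedhere$$
\end{proof}

A system of types of defect $D$ has at most $D$ bad entries, and there are at most $(n+1)^e$ types for $Z$. So there are $(n+1)^{O(D+1)}$ such systems, and the two propositions give the following.

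\begin{cor}\label{cor:main}
The $R$-groups with underlying module $M$ and defect $D$ have mass at most
$$(n+1)^{O(D+1)}\;p^{\,dn^2/4-\max\left(nD/70,\ \frac{3d}{32}(2nc-c^2)\right)}.$$
\end{cor}

\subsection{A first application}

Take $R=\Z_p$. The number of modules $M$ is the number of partitions of $n$, which is $\exp(O(\sqrt n))$. Summing Corollary~\ref{cor:main} over $M$ and over $D\geq1$, we obtain:

\begin{prop}\label{prop:errorone}
The groups of height $n$ and positive defect have mass $O(p^{dn^2/4-n/100})$.
\end{prop}

\section{Counting the groups of height $n$}\label{sec:count}

Put $\varepsilon=1$ if $p-1\mid e$, and $\varepsilon=0$ otherwise. Since $K(\mu_p)=K((-p)^{1/(p-1)})$, the extension $K(\mu_p)/K$ is unramified exactly when $\varepsilon=1$.

\subsection{The groups of defect zero}

For $i=1,2$, put
$$\Sigma_i(n)=\sum_G\frac{|\Hom(G^\et,G^\mult)|^i}{|\Aut G|},$$
where $G$ runs over the groups of height $n$ killed by $p$.

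\begin{lemma}\label{lem:zero}
The $R$-groups of height $n$ and defect zero have mass $\Sigma_1(n)$ if $R=\Z_p$, and $\Sigma_2(n)$ if $R=\Z_p[[X]]$.
\end{lemma}

\begin{proof}
By \eqref{eq:defectzero}, $G^0$ and $A=G^\et$ are killed by $\m$. Fix them. Each class of extensions of $A$ by $G^0$ contributes the same mass, namely $(|\Aut A|\,|\Aut G^0|\,|\Hom(A,G^0)|)^{-1}$.

Multiplication by $p$ defines a homomorphism $\Ext^1(A,G^0)\to\Hom(A,G^0)$, whose kernel consists of the extensions killed by $p$. It is surjective. Indeed, lifting the Frobenius matrix of $A$ to $\Z/p^2$ gives an extension of $A$ by $A$ on which $p$ induces the identity, and we can push it out along any map $A\to G^0$. So the classes of defect zero are $|\Hom(A,G^\mult)|$ times as numerous as those killed by $p$. The choice of $X$ contributes the same factor once more.
\end{proof}

If $\varepsilon=0$, inertia acts on $G^\mult(\bar K)$ by a nontrivial character. Then $\Hom(G^\et,G^\mult)=0$ and $\Sigma_1(n)=\Sigma_2(n)=s_n$. The case $\varepsilon=1$ needs two more calculations.

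\subsubsection*{The \'etale and multiplicative heights}

Let $w_n(a,b)$ be the mass of the groups of height $n$ killed by $p$ for which $G^\et$ and $G^\mult$ have heights $a$ and $b$. Fix three groups killed by $p$: a multiplicative group $B$ of height $b$, a group $G'$ of height $r$ whose type has sum $\delta$, and an \'etale group $A$ of height $a$. By two applications of Lemma~\ref{lem:ext}(1), the successive extensions killed by $p$ with steps $B,G',A$, from the bottom to the top, have mass
\begin{equation}\label{eq:threestep}
q^{eab+b\delta+a(er-\delta)}.
\end{equation}
This depends on $A$ and $B$ only through their heights. Now the \'etale groups of height $a$ killed by $p$ form the groupoid of $\GL_a(\F_p)$ modulo conjugation, which has mass $1$. The same holds for multiplicative groups, by Cartier duality. Letting $G'$ run over the groups which are connected with connected dual, we see that, \emph{for given $a$ and $b$, the groups $G^\et$ and $G^\mult$ are described by independent uniformly distributed matrices}.

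By Burnside's lemma, a random element of $\GL_a(\F_p)$ fixes on average one subspace of each dimension. Let $s(r,\delta)$ be the number of submodules of colength $\delta$ in $(\O_K/p)^r$. Summing \eqref{eq:threestep} over all $A,B,G'$ and using Lemma~\ref{lem:mass}, we get
$$\sum_{a'\geq a,\ b'\geq b}w_n(a',b')=\sum_\delta s(r,\delta)\,q^{eab+b\delta+a(er-\delta)},\qquad r=n-a-b.$$
Put $x=\frac n2-a$ and $y=\frac n2-b$. The right side equals $p^{dn^2/4}U(x,y)$, where
$$U(x,y)=q^{-ex^2}\sum_\delta s(x+y,\delta)\,q^{\delta(x-y)},$$
with $U(x,y)=0$ for $x+y<0$. Hence $w_n(a,b)=p^{dn^2/4}W(x,y)$, where
$$W(x,y)=U(x,y)-U(x-1,y)-U(x,y-1)+U(x-1,y-1).$$
The function $W$ does not depend on $n$. It is nonnegative and supported on $x+y\geq0$. Since $\sum_{a,b}w_n(a,b)=s_n$, Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:sumW}
\sum_{x,y\in\frac n2+\Z}W(x,y)=\theta_n.
\end{equation}

\subsubsection*{Pencils of matrices}

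Let $\kappa(a,b)$ be the number of orbits of $\GL_a(\F_p)\times\GL_b(\F_p)$ on pairs of $b\times a$ matrices. By Kronecker's classification, there is one indecomposable pair of each of the sizes $(m+1,m)$ and $(m,m+1)$, for $m\geq0$. The other indecomposable pairs are square. There is one of size $m\deg\mathfrak p$ for each $m\geq1$ and each closed point $\mathfrak p$ of $\mathbb P^1_{\F_p}$. So for $j\geq0$,
$$\sum_{b\geq0}\kappa(b+j,b)\,Y^b=\prod_{m\geq1}\frac1{(1-Y^m)(1-pY^m)}\cdot\sum_{i\geq0}\frac{Y^i}{(Y)_i(Y)_{i+j}}.$$
This is $(1-pY)^{-1}$ times a series with nonnegative coefficients which converges at $Y=1/p$. Hence $\kappa(b+j,b)/p^b$ increases with $b$ to the limit
\begin{equation}\label{eq:gamma}
\gamma_j=\frac1{(1/p)_\infty^2}\sum_{i\geq0}\frac{p^{-i}}{(1/p)_i\,(1/p)_{i+j}}.
\end{equation}
The $\gamma_j$ are bounded, so $\kappa(a,b)=O(p^{\min(a,b)})$. We can now define
\begin{equation}\label{eq:thetaprime}
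\theta'_n=\sum_{x,y\in\frac n2+\Z}W(x,y)\,p^{-\max(x,y)}\,\gamma_{|x-y|}.
\end{equation}
By \eqref{eq:sumW}, this series converges and is positive.

\begin{prop}\label{prop:mainterm}
If $\varepsilon=1$, then $\Sigma_1(n)\sim\frac n2\theta_np^{dn^2/4}$ and $\Sigma_2(n)\sim\theta'_np^{dn^2/4+n/2}$.
\end{prop}

\begin{proof}
Both $G^\et(\bar K)$ and $G^\mult(\bar K)$ are unramified, and $\Hom(G^\et,G^\mult)$ is the space of matrices which intertwine their Frobenius elements. For given $a$ and $b$, these elements are independent and uniform. By Burnside's lemma, the average of $|\Hom(G^\et,G^\mult)|^i$ is the number of orbits on $i$-tuples of matrices. This number is $\min(a,b)+1$ for $i=1$, and $\kappa(a,b)$ for $i=2$. Since $\min(a,b)=\frac n2-\max(x,y)$, both formulas follow from \eqref{eq:sumW} and \eqref{eq:gamma} by dominated convergence.
\end{proof}

\subsection{The error term for $R=\Z_p[[X]]$}

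In this subsection $R=\Z_p[[X]]$. There are now many more modules $M$, and we need the second saving in Corollary~\ref{cor:main}.

\begin{lemma}\label{lem:modules}
Up to isomorphism, the number of $R$-modules with given $s,c,z,t$ is
$$O\big((n+1)\,p^{\min(s,t)+\frac32(2nc-c^2)}\big).$$
\end{lemma}

\begin{proof}
Pontryagin duality exchanges $s$ and $t$, so we may assume $t\leq s$. A complement of $S$ in $M[\m]$ is a direct summand $\F_p^z$ of $M$, which we discard. Put $J=\m M$. The module is now determined by $J$ and by the map $\Z_p^t\to J^2$, $v\mapsto(pv,Xv)$, attached to lifts of a basis of $T$.

The group $pJ$ is a quotient of $C$. Write $S=S'\oplus(S\cap pJ)$. As a group, $J=S'\oplus J'$, where $S\cap pJ\subset J'$ and $|J'|\leq p^{2c}$. There are at most $c+1$ values of $\dim S'$. Choose bases of $S'$ and $\Z_p^t$ so that the component $\Z_p^t\to(S')^2$ belongs to a fixed list of representatives of pairs of matrices. This list has $O(p^t)$ elements.

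Next choose a basis of $S\cap pJ$, and $c$ elements of $J'$ adapted to a composition series of $C$. Elements of $J$ have unique expansions in the chosen generators, with digits in $\{0,\dots,p-1\}$. The actions of $p$ and $X$ on the last $c$ generators require at most $2cs+c^2$ digits. The component $\Z_p^t\to(J')^2$ requires at most $4ct$. Finally,
$$2cs+4ct+c^2\leq3c(n-c)+c^2\leq\tfrac32(2nc-c^2).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:st}
If $\varepsilon=0$, every $R$-group satisfies $s+t\leq3D$.
\end{lemma}

\begin{proof}
Let a simple $E$-module $I$ occur $s_I,c_I,t_I$ times in $S,C,T$. The elements $p$ and $X$ give an $E$-linear surjection $(M/M[\m])^2\to\m M$ and an $E$-linear injection $M/M[\m]\to(\m M)^2$. Hence $s_I\leq2t_I+c_I$ and $t_I\leq2s_I+c_I$, so that $s_I+t_I\leq3\min(s_I,t_I)+c_I$.

An occurrence of $I$ in $S$ and an occurrence in $T$ carry two models of the same Galois module. By Lemma~\ref{lem:models}(2), together they contribute at least $\dim_{\F_p}I$ to $D$. Therefore $s+t\leq3(D-ec)+c\leq3D$.
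\end{proof}

\begin{prop}\label{prop:errortwo}
If $d\geq17$, the $R$-groups of height $n$ and positive defect have mass
$$O\big(p^{dn^2/4+\varepsilon n/2-n/2000}\big).$$
\end{prop}

\begin{proof}
Average the two savings in Corollary~\ref{cor:main} with weights $\frac1{17}$ and $\frac{16}{17}$. The result is at least $\frac{nD}{1190}+\frac32(2nc-c^2)$. We have $\min(s,t)\leq\varepsilon\frac n2+2D$, by Lemma~\ref{lem:st} if $\varepsilon=0$ and trivially if $\varepsilon=1$. So by Lemma~\ref{lem:modules} the mass is at most
$$p^{dn^2/4+\varepsilon n/2}\sum_{D\geq1}(n+1)^{O(D+1)}\,p^{2D-nD/1190},$$
and the sum is $O(p^{-n/2000})$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:mass}, \ref{th:number} and \ref{th:typical}}

\subsubsection{The mass}

By Proposition~\ref{prop:errorone} and Lemma~\ref{lem:zero}, we have $\cM_K(n)=\Sigma_1(n)+O(p^{dn^2/4-n/100})$. Theorem~\ref{th:mass} follows from Lemma~\ref{lem:mass} if $\varepsilon=0$, and from Proposition~\ref{prop:mainterm} if $\varepsilon=1$.

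\subsubsection{The number of isomorphism classes}

Assume $d\geq17$. Let $\omega(G)$ be the number of nilpotent endomorphisms of $G$ divided by $|\Aut G|$. The sum of the $\omega(G)$ over the groups of height $n$ is the mass of the $\Z_p[[X]]$-groups of height $n$. So
\begin{equation}\label{eq:omega}
\sum_G\omega(G)=\Sigma_2(n)+O\big(p^{dn^2/4+\varepsilon n/2-n/2000}\big).
\end{equation}
Write $\End G/\mathrm{rad}=\prod_i\mathrm{Mat}_{m_i}(\F_{q_i})$. The $i$-th factor has $q_i^{m_i^2-m_i}$ nilpotent elements \cite{FH}, so
$$\omega(G)=\prod_i\frac{q_i^{-m_i}}{(1/q_i)_{m_i}}.$$
The $i$-th indecomposable summand of $G$ has multiplicity $m_i$ and order at least $q_i$. Hence $p^{-n}\leq\omega(G)\leq1$, and \eqref{eq:omega} gives $\cN_K(n)=O(p^{dn^2/4+3n/2})$.

If $\End G/\mathrm{rad}=\F_p$, then $\omega(G)=1/(p-1)$. We show that the other groups number $O(p^{dn^2/4-n})$. Theorem~\ref{th:number} then follows from \eqref{eq:omega} and the evaluation of $\Sigma_2(n)$.

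\paragraph{Decomposable groups}
Their number is at most
$$\sum_{a=1}^{n-1}\cN_K(a)\,\cN_K(n-a)=O\big(n\,p^{dn^2/4-d(n-1)/2+3n/2}\big),$$
which is small enough.

\paragraph{Indecomposable groups with a larger residue field}
The ring $\End G$ of such a group is local, and its residue field contains a field $F$ of degree $\ell\geq2$ over $\F_p$. Lifting a generator of $F^\times$ to an element of order prime to $p$ gives an action of the Witt vectors $W(F)$ on $G$. Filter $G$ by $F$-vector space schemes $G_i$ whose points are simple $F[\Gamma]$-modules. Let $r_i$ be the height of $G_i$, and let $\bar a_i\in[0,e]$ be the mean of its type. We have $|\Aut_FG_i|\leq p^{r_i}$. So by Lemma~\ref{lem:mass}(2), for given $r_i$ and $\bar a_i$ the number of choices for $G_i$ is at most
$$p^{O(r_i)}\,q^{r_i^2\bar a_i(e-\bar a_i)/(e\ell)}.$$

Given the $G_i$, the number of choices for $G$ is at most $\prod_{i<j}|\Ext^1_{W(F)}(G_j,G_i)|$. Multiplication by $p$ gives $|\Ext^1_{W(F)}|\leq|\Hom_F|\,|\Ext^1_F|$. The proof of Lemma~\ref{lem:ext}(1), restricted to $F$-linear maps, gives $|\Ext^1_F|=|\Hom_F|\,q^{[H_F^+:H_F]}$. The Kisin modules are free over $(k\otimes F)[[u]]$, so the two inclusions in \eqref{eq:Hplus} give
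$$[H^+_F:H_F]\leq\frac{r_ir_j}\ell\min(\bar a_j,e-\bar a_i)\leq\frac{r_ir_j}\ell P(\bar a_i,\bar a_j).$$
Moreover $|\Hom_F(G_j,G_i)|\leq p^{r_ir_j/\ell}$, and $a(e-a)/e\leq\frac12P(a,a)+\frac e{16}$ for all $a\in[0,e]$. By \eqref{eq:quarter}, the total exponent of $q$ is at most $5en^2/(16\ell)$. The factors $|\Hom_F|^2$ contribute at most $p^{n^2/\ell}$. Summing over $\ell$, the $r_i$ and the $\bar a_i$, we find at most
$$p^{(5d/32+1/2)n^2+O(n\log(n+1))}$$
groups. This is small enough, since $\frac{5d}{32}+\frac12\leq\frac d4-1$. The proof of Theorem~\ref{th:number} is complete.

\subsubsection{The typical group}

By the preceding argument, proportions by number can be computed, up to $o(1)$, from the mass of $\Z_p[[X]]$-groups. By Propositions~\ref{prop:errorone} and~\ref{prop:errortwo}, for either count we may restrict to defect zero. By \eqref{eq:defectzero} these groups are killed by $p^2$, and by $p$ if $\varepsilon=0$.

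Suppose $\varepsilon=1$. Among the $R$-groups of defect zero, those killed by $p$ have mass $s_n$ if $R=\Z_p$, and $\Sigma_1(n)$ if $R=\Z_p[[X]]$. By Proposition~\ref{prop:mainterm}, these are $o(\Sigma_1(n))$ and $o(\Sigma_2(n))$ respectively.

Finally, the matrices of a given rank $j$ form a single orbit. So the proofs of Lemma~\ref{lem:zero} and Proposition~\ref{prop:mainterm} show that the groups of defect zero with $|pG(\bar K)|=p^j$ have mass $\sum_{a,b\geq j}w_n(a,b)$. This is at most $s_n$, and it vanishes for $j>n/2$. By \eqref{eq:sumW} it is $(1-o(1))s_n$ when $\frac n2-j\to\infty$. The equidistribution follows, and Theorem~\ref{th:typical} is proved.

\section{Perspectives and conjectures}\label{sec:persp}

\subsection{Can the hypotheses be removed?}

The condition $d\geq17$ comes from Lemma~\ref{lem:modules}, which ignores the commutation of $p$ and $X$. The condition $p\geq5$ comes from the factor $1/(p-1)$ in the proofs of Lemmas~\ref{lem:models} and~\ref{lem:ext}. Neither plays a role in the calculation of the main terms. This suggests the following statement, which we have not proved.

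\begin{conj}
Theorems~\ref{th:mass}, \ref{th:number} and~\ref{th:typical} hold for every odd $p$ and every finite extension $K$ of $\Q_p$.
\end{conj}

\subsection{Counting generic fibres}

If $e<p-1$, a group is determined by its generic fibre \cite[\S3.3]{Ray}. Our theorems then also count the finite Galois modules which admit a finite flat model. For larger $e$, one may ask whether almost every group is still the only model of its generic fibre. A positive answer would give the same asymptotic formulas for these Galois modules.

\end{document}
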